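\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-A}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title{Necessary and sufficient conditions for potential trace inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihula, Pick and Spector proved that the Riesz potential $I_\alpha^\mu$ maps $L^{p,1}(\mu)$ to $L^p(\nu)$ if $\mu(Q)\lesssim l(Q)^d$ and $\nu(Q)\lesssim\mu(Q)^{1-\alpha p/d}$. We determine how far these hypotheses can be relaxed. If $W$ is nonincreasing, the best constant over all pairs of measures with
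\[
\nu(Q)\le \mu(Q)^{1-\alpha p/d}\,W\big(\mu(Q)/l(Q)^d\big)^p
\]
is comparable to $\int_0^\infty W(t)t^{-\alpha/d}\,dt$. For arbitrary measures we characterize boundedness from $L^{p,s}(\mu)$ to $L^{q,r}(\nu)$ for all $1<p,q<\infty$ and $1\le s,r\le\infty$. Testing on single cubes suffices exactly when $\max\{p,s\}\le\min\{q,r\}$. For Ahlfors regular measures we characterize all admissible pairs of rearrangement-invariant spaces by a one-dimensional inequality. This identifies the optimal spaces in Sobolev trace embeddings of order $k$ on regular sets of dimension less than $n-k$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $0<\alpha<d\le n$, and let $\mu,\nu$ be nonzero Radon measures on $\rn$. We consider the Riesz potential
\[
I_\alpha^\mu f(x)=\int_{\rn}\frac{f(y)}{|x-y|^{d-\alpha}}\,d\mu(y)
\]
and the trace inequality
\begin{equation}\label{KK}
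\|I_\alpha^\mu f\|_{L^p(\nu)}\le C\|f\|_{L^{p,1}(\mu)}.
\end{equation}
When $\mu$ is the Lebesgue measure, $d=n$ and $1<p<n/\alpha$, Korobkov and Kristensen \cite{KK} showed that \eqref{KK} follows from the Frostman condition $\nu(Q)\lesssim l(Q)^{n-\alpha p}$, where $l(Q)$ is the side length of the cube $Q$. The same condition is too weak to give the inequality on $L^p$. Their theorem was extended to two measures in \cite{MPS}.

\begin{theorem-A}[Mihula--Pick--Spector]
Let $1<p<d/\alpha$. Inequality \eqref{KK} holds if there are $A,B>0$ such that, for every cube $Q$ with $\mu(Q)>0$,
\begin{align}
\mu(Q)&\le A\,l(Q)^d,\label{growth}\\
\nu(Q)&\le B\,\mu(Q)^{1-\alpha p/d}.\label{MPScond}
\end{align}
\end{theorem-A}

We improve this result in three steps. We first find the weakest size condition of this kind, then remove all assumptions on the measures, and finally, for regular measures, remove all assumptions on the function spaces.

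\begin{theorem}\label{T:size}
Let $1<p<\infty$, and let $W\colon(0,\infty)\to[0,\infty)$ be nonincreasing and not identically zero. Let $\mathcal A(W)$ be the class of pairs $(\mu,\nu)$ such that
\begin{equation}\label{Wcond}
\nu(Q)\le\mu(Q)^{1-\frac{\alpha p}{d}}\,W\Big(\frac{\mu(Q)}{l(Q)^d}\Big)^p
\quad\text{whenever }\mu(Q)>0.
\end{equation}
Then
\[
\sup_{(\mu,\nu)\in\mathcal A(W)}\|I_\alpha^\mu\|_{L^{p,1}(\mu)\to L^p(\nu)}\approx\int_0^\infty W(t)\,t^{-\frac\alpha d}\,dt,
\]
with constants depending only on $n,d,\alpha,p$. In particular, one side is finite if and only if the other is.
\end{theorem}

Theorem A is the case $W=B^{1/p}\chi_{(0,A]}$. At the other extreme, taking $f=\chi_Q$ shows that \eqref{Wcond} with $W(t)=Ct^{\alpha/d-1}$ is necessary for \eqref{KK}. Thus the gap between this necessary condition and sufficiency is exactly a Dini factor.

An intermediate choice is useful. Let $m=d-\alpha p>0$ and $W(t)=B^{1/p}t^{-m/(dp)}\chi_{(0,A]}(t)$. Then \eqref{KK} holds with $C\lesssim A^{1/p'}B^{1/p}$ under \eqref{growth} and
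\begin{equation}\label{frostman}
\nu(Q)\le B\,l(Q)^{m}.
\end{equation}
So the two measures need not be related to each other at all. In particular, \eqref{MPScond} is not necessary even when \eqref{growth} holds: take the Lebesgue measures on $[0,1]^n$ and $[0,2]^n$.

Conditions like \eqref{Wcond} are known in the theory of weights as direct comparison bumps, see \cite{LS,RS,Rahm}. The upper bound in Theorem~\ref{T:size} uses the idea, found there, of sorting cubes by density. The point of the theorem is that it applies to arbitrary measures and that the bound is attained for every $W$.

We next allow arbitrary measures. Let $\T$ and $\T^*$ be the least constants such that, for all cubes $Q$,
\[
\|\chi_QI_\alpha^\mu\chi_Q\|_{L^{q,r}(\nu)}\le\T\,\mu(Q)^{1/p},\qquad
\|\chi_QI_\alpha^\nu\chi_Q\|_{L^{p',s'}(\mu)}\le\T^*\nu(Q)^{1/q'}.
\]

\begin{theorem}\label{T:lorentz}
Let $1<p,q<\infty$ and $1\le s,r\le\infty$.
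\begin{enumerate}
\item[(i)] If $\max\{p,s\}\le\min\{q,r\}$, then for all $\mu,\nu$,
\[
\|I_\alpha^\mu\|_{L^{p,s}(\mu)\to L^{q,r}(\nu)}\approx\T+\T^*.
\]
If moreover $s=1$, this norm is comparable to $\T$.
\item[(ii)] If $\max\{p,s\}>\min\{q,r\}$, there are $\mu,\nu$ for which $\T+\T^*<\infty$ but $I_\alpha^\mu$ is not bounded from $L^{p,s}(\mu)$ to $L^{q,r}(\nu)$.
\end{enumerate}
\end{theorem}

For $(s,r)=(p,\infty)$ and $(s,r)=(p,q)$, part (i) is the content of Sawyer's weak and strong type theorems \cite{S84,S88}; see also \cite{LSU,Kai}. The case $(s,r)=(1,q)$ is dual to the weak type theorem. Hence the fact that \eqref{KK} is equivalent to $\int_Q(I_\alpha^\mu\chi_Q)^p\,d\nu\lesssim\mu(Q)$ should be attributed to Sawyer, and it already implies Theorem~A. Weak type inequalities on weighted Lorentz spaces were studied by Kokilashvili \cite{Kok}. Theorem~\ref{T:lorentz} gives the exact range of such testing theorems, which includes the whole diagonal family $L^{p,s}\to L^{p,r}$ with $s\le p\le r$.

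Outside this range one has to test on families of cubes. Below, $\bar X$ is the representation space of a rearrangement-invariant space $X(\mu)$, and a prime denotes the associate space (see Section~\ref{S:prel}).

\begin{theorem}\label{T:max}
Let $X(\mu)$ and $Y(\nu)$ be rearrangement-invariant spaces such that $f\mapsto f^{**}$ is bounded on $\bar X$ and on $\bar Y'$. Then $I_\alpha^\mu\colon X(\mu)\to Y(\nu)$ is bounded if and only if
\begin{align}
\big\|\max_{Q}a_Q\chi_QI_\alpha^\mu\chi_Q\big\|_{Y(\nu)}&\le C\big\|\max_Qa_Q\chi_Q\big\|_{X(\mu)},\label{max1}\\
\big\|\max_{Q}a_Q\chi_QI_\alpha^\nu\chi_Q\big\|_{X'(\mu)}&\le C\big\|\max_Qa_Q\chi_Q\big\|_{Y'(\nu)}\label{max2}
\end{align}
for some $C$, all finite families of cubes and all numbers $a_Q\ge0$.
\end{theorem}

This covers all the Lorentz spaces in Theorem~\ref{T:lorentz}, and neither assumption on the spaces can be omitted (Remark~\ref{R:limits}). For Lebesgue spaces with $q<p$, closely related criteria are due to H\"anninen, Hyt\"onen and Li \cite{HHL} and to H\"anninen and Verbitsky \cite{HV}.

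We turn to completely general rearrangement-invariant spaces. Let $1<p<d/\alpha$ and $m=d-\alpha p$. In \cite{MPS} a sufficient condition is given for boundedness from a Lorentz endpoint space $\Lambda_X$ to a space of the special form $Y^{\langle p\rangle}$. Sufficient conditions with general domains are due to Cianchi, Pick and Slav\'ikov\'a \cite{CPS} for Sobolev embeddings, and to Kub\'i\v cek \cite{Kub} for abstract operators. The converse statements in the Calder\'on-type theorems of \cite{MPS,Kub} concern the class of all operators with given endpoint bounds, not the potential itself. Moreover, it is shown in \cite{CPS} that measures with the same exact decay on balls can have different optimal targets. So a converse for the potential needs a further property of $\nu$.

\begin{definition}
A measure $\nu$ is \emph{$m$-thick} if it satisfies \eqref{frostman} for all cubes, and there are a Borel set $S\subseteq\spt\nu$, a point $x_0\in S$ and $c>0$ such that
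\begin{alignat}{2}
\nu(B(x,\rho))&\ge c\rho^m&\quad&\text{for }x\in S,\ 0<\rho\le|x-x_0|,\label{thick1}\\
\nu(S\cap B(x_0,\rho))&\ge c\rho^m&&\text{for }0<\rho^m<\nu(\rn).\label{thick2}
\end{alignat}
\end{definition}

Every Ahlfors $m$-regular measure is $m$-thick. So is every finite measure satisfying \eqref{frostman} whose lower $m$-density is positive on a set of positive measure. The governing operator is
\[
\Psi\phi(\sigma)=\Big(\frac1\sigma\int_{\sigma^{m/d}}^\infty\phi^{**}(t)^{p'}\,dt\Big)^{1/p'},\qquad\sigma>0,
\]
where functions on $(0,\nu(\rn))$ are extended by zero.

\begin{theorem}\label{T:red}
Let $1<p<d/\alpha$ and $m=d-\alpha p$. For arbitrary rearrangement-invariant spaces $X(\mu)$ and $Y(\nu)$, consider the condition
\begin{equation}\label{R}
\|\Psi\phi\|_{\bar X'}\le C\|\phi\|_{\bar Y'}\quad\text{for all }\phi\in\bar Y'.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{KK} and \eqref{growth} hold, then \eqref{R} implies that $I_\alpha^\mu\colon X(\mu)\to Y(\nu)$ is bounded.
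\item[(ii)] If $\mu$ is Ahlfors $d$-regular, $\nu$ is $m$-thick and $\spt\nu\subseteq\spt\mu$, then $I_\alpha^\mu\colon X(\mu)\to Y(\nu)$ is bounded if and only if \eqref{R} holds.
\end{enumerate}
\end{theorem}

Part (i) is a dual form of the $K$-functional estimate underlying \cite{CPS,Kub}. The new assertion is the necessity in (ii). Its proof also applies to Sobolev spaces.

\begin{theorem}\label{T:sob}
Let $k\in\mathbb N$ and $0<m<n-k$, and define $\Psi$ with $d=n$ and $p=(n-m)/k$. Let $\Omega$ be a bounded Lipschitz domain, and let $\nu$ be an $m$-thick measure supported in $\overline\Omega$. For rearrangement-invariant spaces $X(\Omega)$ and $Y(\nu)$, the inequality
\begin{equation}\label{sob}
\|u\|_{Y(\nu)}\le C\sum_{j=0}^k\|\nabla^ju\|_{X(\Omega)},\qquad u\in C^\infty(\overline\Omega),
\end{equation}
holds if and only if \eqref{R} holds.
\end{theorem}

For $m\ge n-k$, necessary and sufficient conditions are given in \cite{CP,CPS}. Theorem~\ref{T:sob} treats the remaining range, and includes traces on $m$-dimensional planes. It shows that every thick measure is a worst possible Frostman measure for all pairs of spaces at once, which was described in \cite{CPS} as the typical behaviour of planes. The optimal spaces are identified in Corollary~\ref{C:opt}.

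\section{Preliminaries}\label{S:prel}

We write $\beta=d-\alpha$ and $\gamma=\alpha/d$, abbreviate $I_\alpha^\mu$ to $I^\mu$, and set $0\cdot\infty=0$. Cubes are half-open, with sides parallel to the axes. In Theorems~\ref{T:size} and~\ref{T:lorentz}, implicit constants depend only on $n,d,\alpha$ and the exponents. Elsewhere they may also depend on the measures, the spaces and $\Omega$.

A measure $\mu$ is \emph{Ahlfors $d$-regular} if $\mu(B(x,\rho))\approx\min\{\rho^d,\mu(\rn)\}$ for $x\in\spt\mu$ and $\rho>0$. An Ahlfors $m$-regular measure is $m$-thick with $S=\spt\nu$. For the second class of thick measures mentioned above, take a compact set $S$ of positive measure on which $\nu(B(x,\rho))\gtrsim\rho^m$ uniformly for small $\rho$, and let $x_0\in S$ be a $\nu$-density point of $S$.

Our reference for function spaces is \cite{BS}. Let $f^*=f_\mu^*$ be the nonincreasing rearrangement of $f$, and let $f^{**}(t)=\frac1t\int_0^tf^*$. Given a rearrangement-invariant Banach function space $\bar X$ on $(0,\mu(\rn))$, the space $X(\mu)$ is normed by $\|f^*_\mu\|_{\bar X}$. We use the following standard facts: $\int|fg|\,d\mu\le\int f^*g^*$; the map $f\mapsto f^{**}$ is subadditive; $f^{**}\le g^{**}$ implies $\|f^*\|_{\bar X}\le\|g^*\|_{\bar X}$; and
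\begin{equation}\label{dual}
\|f\|_{X(\mu)}=\sup\Big\{\int|f|h\,d\mu:\ h\ge0,\ \|h\|_{X'(\mu)}\le1\Big\}.
\end{equation}
Atoms are allowed. Indeed, one can pass to the nonatomic space $\rn\times[0,1]$, and averaging in the last variable does not increase $h^{**}$.

It suffices to prove all our inequalities for nonnegative functions. By Tonelli's theorem and \eqref{dual}, the operators $I^\mu\colon X(\mu)\to Y(\nu)$ and $I^\nu\colon Y'(\nu)\to X'(\mu)$ have the same norm.

For $1<p<\infty$ and $1\le s\le\infty$, the Lorentz functional
\[
\|f\|_{L^{p,s}(\mu)}=p^{1/s}\big\|\lambda\,\mu(\{|f|>\lambda\})^{1/p}\big\|_{L^s(d\lambda/\lambda)}
\]
is equivalent to a rearrangement-invariant norm. Its associate space is $L^{p',s'}$, and $f\mapsto f^{**}$ is bounded on it. For $1<\xi<\infty$ and $f_i,g_i\ge0$ one has (cf.\ \cite{CHK})
\begin{alignat}{2}
\big\|\max_ig_i\big\|_{L^{q,r}}^\xi&\le\sum_i\|g_i\|_{L^{q,r}}^\xi&\quad&\text{if }\xi\le\min\{q,r\},\label{upper}\\
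\sum_i\|f_i\|_{L^{p,s}}^\xi&\le\Big\|\sum_if_i\Big\|_{L^{p,s}}^\xi&&\text{if }\xi\ge\max\{p,s\}\text{ and the $f_i$ have disjoint supports}.\label{lower}
\end{alignat}
The first follows from the subadditivity of $t^{\xi/q}$ and Minkowski's inequality in $L^{r/\xi}$. The second follows from the superadditivity of $t^{\xi/p}$ and the reverse Minkowski inequality in $L^{s/\xi}$.

There are $3^n$ dyadic grids such that every cube $P$ is contained in a cube $Q$ from one of them with $l(Q)\le6l(P)$. Summing over all cubes of these grids gives
\[
|x-y|^{-\beta}\approx\sum_Ql(Q)^{-\beta}\chi_Q(x)\chi_Q(y),
\]
where both sides are infinite if $x=y$. By monotone convergence, an upper bound for $I^\mu$ therefore follows from a bound, uniform in $\D$, for
\[
T^\mu f=\sum_{Q\in\D}l(Q)^{-\beta}\chi_Q\int_Qf\,d\mu.
\]
Here and below $\D$ is a finite subfamily of one grid, and we may assume that $\mu(Q)\nu(Q)>0$ for $Q\in\D$. For $Q\in\D$ put
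\begin{equation}\label{tQ}
t_Q^\mu=\sum_{R\in\D,\ R\subseteq Q}l(R)^{-\beta}\mu(R)\chi_R\lesssim\chi_QI^\mu\chi_Q.
\end{equation}
Finally, let $\av f_Q^\mu=\mu(Q)^{-1}\int_Qf\,d\mu$ and $M^\mu f=\max_{Q\in\D}\av f^\mu_Q\chi_Q$ for $f\ge0$. A nonempty set $\{M^\mu f>\lambda\}$ is a disjoint union of cubes on which the mean of $f$ exceeds $\lambda$. Hence
\begin{equation}\label{M}
(M^\mu f)_\mu^*\le f_\mu^{**}.
\end{equation}
The same notation is used with $\nu$ in place of $\mu$.

\section{Dyadic estimates and properties of the governing operator}

We begin with two estimates for the dyadic model.

\begin{lemma}\label{L:sets}
Let $1<p\le q<\infty$ and $p\le r\le\infty$. If $\|t_Q^\mu\|_{L^{q,r}(\nu)}\le K\mu(Q)^{1/p}$ for all $Q\in\D$, then $\|T^\mu f\|_{L^{q,r}(\nu)}\lesssim K\|f\|_{L^{p,1}(\mu)}$.
\end{lemma}

\begin{proof}
Let $\mu(E)<\infty$. For $k\ge0$, let $\F_k$ consist of the maximal cubes among those $R\in\D$ for which $2^{-k-1}<\mu(E\cap R)/\mu(R)\le2^{-k}$. The cubes of $\F_k$ are disjoint, so $\sum_{F\in\F_k}\mu(F)\le2^{k+1}\mu(E)$. Also,
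\[
T^\mu\chi_E\le\sum_{k\ge0}2^{-k}\sum_{F\in\F_k}t_F^\mu.
\]
The inner sum has disjointly supported terms. By \eqref{upper} with $\xi=p$,
\[
\|T^\mu\chi_E\|_{L^{q,r}(\nu)}\lesssim K\sum_{k\ge0}2^{-k}\big(2^{k+1}\mu(E)\big)^{1/p}\lesssim K\mu(E)^{1/p}.
\]
For general $f\ge0$, use $f\le\sum_{j\in\mathbb Z}2^{j+1}\chi_{\{f>2^j\}}$ and $\sum_j2^j\mu(\{f>2^j\})^{1/p}\approx\|f\|_{L^{p,1}(\mu)}$.
\end{proof}

The next lemma uses the method of parallel stopping cubes of Lacey, Sawyer, Shen and Uriarte-Tuero, in the form given in \cite{Hyt}; compare \cite{HHL,HV}. A family $\F$ is \emph{$\mu$-sparse} if there are disjoint sets $E_F\subseteq F$, $F\in\F$, with $\mu(E_F)\ge\mu(F)/2$.

\begin{lemma}\label{L:bil}
For bounded $f,g\ge0$ there are a $\mu$-sparse family $\F\subseteq\D$ and a $\nu$-sparse family $\G\subseteq\D$ such that
\[
\int(T^\mu f)g\,d\nu\le8\int H\,M^\nu g\,d\nu+8\int \widetilde H\,M^\mu f\,d\mu,
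\]
where $H=\max_{F\in\F}\av f_F^\mu t_F^\mu$ and $\widetilde H=\max_{G\in\G}\av g_G^\nu t_G^\nu$.
\end{lemma}

\begin{proof}
Put the maximal cubes of $\D$ into $\F$. Whenever $F\in\F$, add to $\F$ the maximal cubes $R\in\D$ with $R\subsetneq F$ and $\av f_R^\mu>2\av f^\mu_F$. These cover at most half of the $\mu$-measure of $F$, so $\F$ is $\mu$-sparse. Let $\pi_\F Q$ be the smallest member of $\F$ containing $Q$. Then
\[
\av f_Q^\mu\le2\av f^\mu_{\pi_\F Q},\qquad\sum_{F\in\F}\av f_F^\mu\chi_F\le2M^\mu f.
\]
Construct $\G$ from $g$ and $\nu$ in the same way. We have
\[
\int(T^\mu f)g\,d\nu=\sum_{Q\in\D}l(Q)^{-\beta}\mu(Q)\nu(Q)\av f_Q^\mu\av g_Q^\nu,
\]
and for each $Q$ the cubes $\pi_\F Q$ and $\pi_\G Q$ are nested. If $G=\pi_\G Q\subseteq\pi_\F Q$, then $\pi_\F Q=\pi_\F G$. Such cubes $Q$ therefore contribute at most
\[
4\sum_{G\in\G}\av g_G^\nu\av f^\mu_{\pi_\F G}\int t_G^\mu\,d\nu
\le4\sum_{G\in\G}\av g_G^\nu\int_GH\,d\nu\le8\int H\,M^\nu g\,d\nu,
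\]
because $t_G^\mu\le\chi_Gt^\mu_{\pi_\F G}$. The remaining cubes are treated symmetrically.
\end{proof}

For the rest of this section let $1<p<d/\alpha$, $m=d-\alpha p$ and $\kappa=m/d=1-\gamma p$. For $\sigma>0$, let $\K_\sigma$ be the set of nonincreasing functions $\psi\colon(0,\infty)\to[0,\sigma^\gamma]$ with $\int_0^\infty\psi^p\le\sigma$.

\begin{lemma}\label{L:Psi}
Let $\phi\ge0$ be nonincreasing, and let $\sigma>0$.
\begin{enumerate}
\item[(a)] The function $\Psi\phi$ is nonincreasing, and $\sigma\Psi\phi(\sigma)\le\int_0^\sigma\Psi\phi\le\gamma^{-1}\sigma\Psi\phi(\sigma)$.
\item[(b)] $\int_0^\infty\psi\phi\lesssim\sigma\Psi\phi(\sigma)$ for every $\psi\in\K_\sigma$.
\item[(c)] If $\phi$ is bounded and has bounded support, there is $\psi\in\K_\sigma$ with bounded support such that $\int_0^\infty\psi\phi\gtrsim\sigma\Psi\phi(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
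Monotonicity is clear. For $0<\lambda<1$ we have $\phi^{**}(\lambda^\kappa t)\le\lambda^{-\kappa}\phi^{**}(t)$. A change of variables then gives $\Psi\phi(\lambda\sigma)\le\lambda^{\gamma-1}\Psi\phi(\sigma)$, and (a) follows.

Put $\tau=\sigma^\kappa$ and $N=\|\phi\|_{L^{p'}(\tau,\infty)}$. Note that $\sigma^{1/p}\tau^{-1/p}=\sigma^\gamma$. For $t>\tau$ write $\phi^{**}(t)=\frac1t\int_0^\tau\phi+\frac1t\int_\tau^t\phi$. Hardy's inequality and $\phi\le\phi^{**}$ yield
\begin{equation}\label{split}
\sigma\Psi\phi(\sigma)=\sigma^{1/p}\|\phi^{**}\|_{L^{p'}(\tau,\infty)}\approx\sigma^\gamma\int_0^\tau\phi+\sigma^{1/p}N.
\end{equation}
Part (b) follows by splitting the integral at $\tau$ and applying H\"older's inequality.

To prove (c), suppose first that the first term on the right of \eqref{split} is at least as large as the second. Then $\psi=\sigma^\gamma\chi_{(0,\tau)}$ works. Otherwise $N>\tau^{-1/p}\int_0^\tau\phi\ge\tau^{1/p'}\phi(\tau)$, and we take
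\[
\psi(t)=\tfrac12\sigma^{1/p}\big(\phi(\max\{t,\tau\})/N\big)^{p'-1}.
\]
Then $\psi\le\frac12\sigma^\gamma$, $\int\psi^p\le2^{1-p}\sigma$, and $\int\psi\phi\ge\frac12\sigma^{1/p}N$.
\end{proof}

The key to necessity is that, on a thick measure, each profile in $\K_\sigma$ is produced by balls of total volume at most a constant times $\sigma$.

\begin{lemma}\label{L:balls}
Let $\nu$ be $m$-thick, and let $\psi\in\K_\sigma$ have bounded support. Then there are finitely many balls $B_i=B(x_i,\rho_i)$, with $x_i\in S$ and $\rho_i^d\le\sigma$, such that
\[
\sum_i\chi_{2B_i}\lesssim1,\qquad\sum_i\rho_i^d\lesssim\sigma,\qquad
\psi(|x-x_0|^m)\lesssim\sum_i\rho_i^\alpha\chi_{B_i}(x)\quad\text{for }x\in S\setminus\{x_0\}.
\]
The constants do not depend on $\sigma$ or $\psi$.
\end{lemma}

\begin{proof}
For $j\ge0$ put
\[
R_j=2^j\sigma^{1/d},\qquad A_j=\{x\in S:R_j\le|x-x_0|<2R_j\},\qquad\delta_j=\tfrac14\psi(R_j^m)^{1/\alpha}.
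\]
Then $\delta_j\le R_0/4$, and $\delta_j>0$ for only finitely many $j$. For these $j$, choose a maximal $\delta_j$-separated set $Z_j\subseteq A_j$. Our family consists of $B(x_0,R_0)$ and the balls $B(z,\delta_j)$, $z\in Z_j$.

The balls $B(z,\delta_j)$ cover $A_j$, and $\psi(|x-x_0|^m)\le(4\delta_j)^\alpha$ on $A_j$. On $B(x_0,R_0)$ we use $\psi\le R_0^\alpha$. This proves the third assertion.

For fixed $j$, the balls $B(z,2\delta_j)$ have bounded overlap and lie in the annulus $R_j/2\le|x-x_0|\le3R_j$. This proves the first assertion.

Finally, the balls $B(z,\delta_j/2)$, $z\in Z_j$, are disjoint and lie in $B(x_0,3R_j)$. Hence \eqref{thick1} and \eqref{frostman} give $\#Z_j\,\delta_j^m\lesssim R_j^m$. Since $d-m=\alpha p$ and $\psi$ is nonincreasing,
\[
\sum_j\#Z_j\,\delta_j^d\lesssim\sum_jR_j^m\psi(R_j^m)^p\lesssim\int_0^\infty\psi^p\le\sigma.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:nec}
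Let $\mu$ satisfy \eqref{growth}, and let $\nu$ be $m$-thick. Suppose that
\begin{equation}\label{ballineq}
\Big\|\sum_ib_i\rho_i^\alpha\chi_{B_i}\Big\|_{Y(\nu)}\le C\Big\|\sum_ib_i\chi_{2B_i}\Big\|_{X(\mu)}
\end{equation}
for all $b_i\ge0$ and all finite families of balls $B_i=B(x_i,\rho_i)$ with $x_i\in S$ and $\rho_i^d\le\mu(\rn)$. Then \eqref{R} holds.
\end{proposition}

\begin{proof}
Recall that $\Psi\phi=\Psi(\phi^*)$ is nonincreasing. By duality and monotone convergence it is enough to prove
\begin{equation}\label{goal}
\int_0^\infty f\,\Psi\phi\lesssim\|f\|_{\bar X}\|\phi\|_{\bar Y'}
\end{equation}
in the following case. The function $\phi\ge0$ is nonincreasing and bounded, has bounded support, and vanishes beyond $\nu(\rn)$. The function $f$ is a finite sum $\sum_jc_j\chi_{(0,\sigma_j)}$ with $c_j>0$, $\sigma_j<\infty$ and $\sigma_j\le\mu(\rn)$.

Put $h(x)=\phi(|x-x_0|^m)$ for $x\ne x_0$; note that $\nu(\{x_0\})=0$. By \eqref{frostman}, $h_\nu^*(t)\le\phi(t/C')$ for some $C'\ge1$. Thus $h_\nu^{**}\le C'\phi^{**}$, and $\|h\|_{Y'(\nu)}\lesssim\|\phi\|_{\bar Y'}$.

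For each $j$, take $\psi_j\in\K_{\sigma_j}$ from Lemma~\ref{L:Psi}(c), and then take the balls given by Lemma~\ref{L:balls}. Define $U_j=\sum_i\rho_i^\alpha\chi_{B_i}$ and $V_j=\sum_i\chi_{2B_i}$, where the sums run over these balls. The product $\psi_j\phi$ is nonincreasing and vanishes beyond $\nu(\rn)$. Hence \eqref{thick2}, the layer cake formula and Lemma~\ref{L:Psi} give
\[
\int U_jh\,d\nu\gtrsim\int_S(\psi_j\phi)(|x-x_0|^m)\,d\nu(x)\gtrsim\int_0^\infty\psi_j\phi\gtrsim\int_0^{\sigma_j}\Psi\phi.
\]
On the other hand, $V_j\lesssim1$, and $\int V_j\,d\mu\lesssim\sigma_j$ by \eqref{growth}. So
\[
(V_j)_\mu^{**}(t)\lesssim\min\{1,\sigma_j/t\}=\chi_{(0,\sigma_j)}^{**}(t).
\]
Let $U=\sum_jc_jU_j$ and $V=\sum_jc_jV_j$. By subadditivity, $V_\mu^{**}\lesssim f^{**}$. Using \eqref{ballineq}, we conclude that
\[
\int_0^\infty f\,\Psi\phi\lesssim\int Uh\,d\nu\lesssim\|V\|_{X(\mu)}\|h\|_{Y'(\nu)}\lesssim\|f\|_{\bar X}\|\phi\|_{\bar Y'}.
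\]
This is \eqref{goal}.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{T:size}]
Write $\theta(Q)=\mu(Q)/l(Q)^d$.

\emph{Upper bound.} Let $(\mu,\nu)\in\mathcal A(W)$ and $Q\in\D$. For $k\in\mathbb Z$, let $\mathcal R_k$ consist of the maximal cubes among those $R\in\D$ with $R\subseteq Q$ and $2^k\le\theta(R)<2^{k+1}$. Along a chain of dyadic cubes the numbers $l(R)^\alpha$ decrease geometrically. Therefore
\[
t_Q^\mu=\sum_{R\in\D,\ R\subseteq Q}\theta(R)l(R)^\alpha\chi_R\lesssim\sum_k2^k\sum_{R\in\mathcal R_k}l(R)^\alpha\chi_R.
\]
For $R\in\mathcal R_k$, condition \eqref{Wcond} gives
\[
l(R)^{\alpha p}\nu(R)\le\theta(R)^{-\gamma p}W(\theta(R))^p\mu(R)\le2^{-k\gamma p}W(2^k)^p\mu(R).
\]
The cubes of $\mathcal R_k$ are disjoint subsets of $Q$, so
\[
\|t_Q^\mu\|_{L^p(\nu)}\lesssim\mu(Q)^{1/p}\sum_k2^{k(1-\gamma)}W(2^k)\lesssim\mu(Q)^{1/p}\int_0^\infty W(t)t^{-\gamma}\,dt.
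\]
Now apply Lemma~\ref{L:sets} with $q=r=p$.

\emph{Lower bound.} For $k\in\mathbb Z$, let $\tau_k=\sup\{t>0:W(t)\ge2^{nk\gamma}\}\in[0,\infty]$, with $\sup\emptyset=0$. This sequence is nonincreasing, and $W\le\sum_k2^{n(k+1)\gamma}\chi_{(0,\tau_k]}$. Hence
\begin{equation}\label{layer}
\int_0^\infty W(t)t^{-\gamma}\,dt\lesssim\sum_k2^{nk\gamma}\tau_k^{1-\gamma}.
\end{equation}
Fix $N>0$ and integers $k_0\le k_1$ with $\tau_{k_1}>0$. For $k_0\le k\le k_1$ set
\[
\theta_k=\min\{\tau_k/2,N\},\qquad L_k=(2^{nk}/\theta_k)^{1/d}.
\]
Since $d\le n$, we have $L_{k+1}\ge2L_k$.

Call $[0,L_{k_1})^n$ the cube of generation $k_1$. Replace each cube of generation $k+1$ by its $2^n$ corner cubes of side $L_k$, which form generation $k$. Stop at generation $k_0$, and let $E$ be the union of the cubes of this generation. Let $\mu$ be the multiple of the Lebesgue measure on $E$ which gives mass $4^{-n}2^{nk}$ to each cube of generation $k$.

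We claim that for every cube $Q$ there is $k\in[k_0,k_1]$ such that
\begin{equation}\label{claim}
\mu(Q)\le2^{nk}\quad\text{and}\quad\theta(Q)\le\theta_k.
\end{equation}
If $l(Q)\ge L_{k_1}$, take $k=k_1$. If $L_k\le l(Q)<L_{k+1}$, then $Q$ meets at most $2^n$ cubes of generation $k+1$, so \eqref{claim} holds with this $k$. If $l(Q)<L_{k_0}$, then
\[
\mu(Q)\le2^{nk_0}(l(Q)/L_{k_0})^n\le2^{nk_0}(l(Q)/L_{k_0})^d,
\]
and we take $k=k_0$. This proves the claim.

As $\theta_k<\tau_k$, \eqref{claim} implies $W(\theta(Q))\ge2^{nk\gamma}\ge\mu(Q)^\gamma$ whenever $\mu(Q)>0$. This says that $(\mu,\mu)\in\mathcal A(W)$.

For $x\in E$, let $P_k$ be the cube of generation $k$ containing $x$, and let $P_{k_0-1}=\emptyset$. Since $\mu(P_k\setminus P_{k-1})\ge\mu(P_k)/2$,
\[
I^\mu\chi_E(x)\gtrsim\sum_{k=k_0}^{k_1}2^{nk}L_k^{-\beta}=\sum_{k=k_0}^{k_1}2^{nk\gamma}\theta_k^{1-\gamma}.
\]
Since $\|\chi_E\|_{L^{p,1}(\mu)}=p\mu(E)^{1/p}$, the norm of $I^\mu\colon L^{p,1}(\mu)\to L^p(\mu)$ is at least a constant times the last sum. Take the supremum over $N,k_0,k_1$ and use \eqref{layer}.
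\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:max}]
Necessity follows from $\max_Qa_QI^\mu\chi_Q\le I^\mu(\max_Qa_Q\chi_Q)$ and duality.

For sufficiency, let $f,g\ge0$ be bounded, and apply Lemma~\ref{L:bil}. By \eqref{tQ}, \eqref{max1} and \eqref{max2},
\begin{equation}\label{HH}
\|H\|_{Y(\nu)}\lesssim C\|M^\mu f\|_{X(\mu)},\qquad\|\widetilde H\|_{X'(\mu)}\lesssim C\|M^\nu g\|_{Y'(\nu)}.
\end{equation}
H\"older's inequality, \eqref{M} and the assumptions on the spaces now give
\[
\int(T^\mu f)g\,d\nu\lesssim C\|M^\mu f\|_{X(\mu)}\|M^\nu g\|_{Y'(\nu)}\lesssim C\|f\|_{X(\mu)}\|g\|_{Y'(\nu)}.
\]
Monotone convergence and \eqref{dual} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lorentz}]
(i) The norm dominates $\T$, and by duality it dominates $\T^*$. If $s=1$, it is dominated by $\T$, by Lemma~\ref{L:sets} and \eqref{tQ}.

In general, by the preceding proof, it suffices to establish \eqref{HH} for $X=L^{p,s}$ and $Y=L^{q,r}$ with $C=\T+\T^*$. Let $\xi=\max\{p,s\}$, so that $1<\xi\le q<\infty$. By \eqref{upper}, \eqref{tQ}, sparseness and \eqref{lower},
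\begin{align*}
\|H\|_{L^{q,r}(\nu)}^\xi&\lesssim\T^\xi\sum_{F\in\F}\big(\av f_F^\mu\big)^\xi\mu(E_F)^{\xi/p}\\
&\lesssim\T^\xi\Big\|\sum_{F\in\F}\av f^\mu_F\chi_{E_F}\Big\|^\xi_{L^{p,s}(\mu)}\le\T^\xi\|M^\mu f\|_{L^{p,s}(\mu)}^\xi.
\end{align*}
The estimate for $\widetilde H$ is the same, because $\max\{q',r'\}\le\xi'\le\min\{p',s'\}$.

(ii) For $i\ge1$, let $a_i=1$ if $p\ge s$, and $a_i=2^i$ otherwise. Let $b_i=1$ if $q\le r$, and $b_i=2^i$ otherwise. Choose $D_i$ with
\[
D_i^{1/p}\ge\sum_{j\le i+1}a_j^{1/p},\qquad D_i^{1/q'}\ge\sum_{j\le i+1}b_j^{1/q'}.
\]
On the first coordinate axis place points $y_1<x_1<u_1<v_1<y_2<x_2<\cdots$ such that $|x_i-y_i|^{-\beta}=a_i^{-1/p'}b_i^{-1/q}$, and put
\[
\mu=\sum_i(a_i\delta_{y_i}+D_i\delta_{u_i}),\qquad\nu=\sum_i(b_i\delta_{x_i}+D_i\delta_{v_i}).
\]
Choose the other gaps successively, each at least $1$, and so large that
\[
\sum|x-y|^{-\beta}\nu(\{x\})^{1/q}\mu(\{y\})^{1/p'}\le1.
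\]
Here the sum runs over all pairs of atoms $x$ of $\nu$ and $y$ of $\mu$, other than the pairs $(x_i,y_i)$. These pairs contribute an absolutely convergent series of rank one operators from $L^{p,s}(\mu)$ to $L^{q,r}(\nu)$. Thus $I^\mu$ differs by a bounded operator from
\[
Jf=\sum_ia_i^{1/p}b_i^{-1/q}f(y_i)\chi_{\{x_i\}}.
\]

Given a cube $Q$, let $\mathcal I=\{i:x_i,y_i\in Q\}$. Then
\[
\|\chi_QJ\chi_Q\|_{L^{q,r}(\nu)}\lesssim\sum_{i\in\mathcal I}a_i^{1/p},\qquad
\|\chi_QJ^*\chi_Q\|_{L^{p',s'}(\mu)}\lesssim\sum_{i\in\mathcal I}b_i^{1/q'}.
\]
These sums are at most $\mu(Q)^{1/p}$ and $\nu(Q)^{1/q'}$, respectively. This is clear if $\#\mathcal I\le1$. Otherwise $Q$ contains $u_{j-1}$ and $v_{j-1}$, where $j=\max\mathcal I$, and we use the choice of $D_{j-1}$. Hence $\T+\T^*<\infty$.

However, for $f=\sum_{i\le N}a_i^{-1/p}\chi_{\{y_i\}}$ we have $Jf=\sum_{i\le N}b_i^{-1/q}\chi_{\{x_i\}}$, and
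\[
\|f\|_{L^{p,s}(\mu)}\approx N^{1/\max\{p,s\}},\qquad\|Jf\|_{L^{q,r}(\nu)}\approx N^{1/\min\{q,r\}}.
\]
So $J$ is unbounded, and hence so is $I^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:red}]
(i) Let $0<\mu(E)=\sigma<\infty$. By \eqref{growth}, for every $x$,
\[
I^\mu\chi_E(x)=\beta\int_0^\infty\frac{\mu(E\cap B(x,\rho))}{\rho^{\beta+1}}\,d\rho\lesssim\int_0^\infty\frac{\min\{\rho^d,\sigma\}}{\rho^{\beta+1}}\,d\rho\approx\sigma^\gamma.
\]
Together with \eqref{KK}, this shows that a fixed multiple of $(I^\mu\chi_E)_\nu^*$ belongs to $\K_\sigma$. Let $h\ge0$ and $\phi=h_\nu^*$. By Lemma~\ref{L:Psi}(a) and (b),
\[
\int(I^\mu\chi_E)h\,d\nu\lesssim\int_0^{\mu(E)}\Psi\phi.
\]
For $f\ge0$ with bounded support, apply this to $E=\{f>\lambda\}$ and integrate in $\lambda$. We get
\[
\int(I^\mu f)h\,d\nu\lesssim\int_0^{\mu(\rn)}f_\mu^*\,\Psi\phi\le\|f\|_{X(\mu)}\|\Psi\phi\|_{\bar X'}.
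\]
The claim follows from \eqref{R}, \eqref{dual} and monotone convergence.

(ii) Conditions \eqref{growth} and \eqref{frostman} hold. So \eqref{KK} holds by Theorem~\ref{T:size}, and \eqref{R} is sufficient by (i).

Conversely, let $B_i$ be balls as in Proposition~\ref{P:nec}. Their centres lie in $\spt\mu$, so $\mu(B_i)\gtrsim\rho_i^d$. Hence
\[
I^\mu\chi_{2B_i}\ge(2\rho_i)^{-\beta}\mu(B_i)\chi_{B_i}\gtrsim\rho_i^\alpha\chi_{B_i}.
\]
Thus the boundedness of $I^\mu$ implies \eqref{ballineq}, and therefore \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sob}]
Let $\mu$ be the Lebesgue measure on $\Omega$, and let $\alpha=k$. Then $1<p<n/k$, and \eqref{KK} holds by Theorem~\ref{T:size}.

A bounded Lipschitz domain is a finite union of domains that are star-shaped with respect to a ball. Hence Sobolev's integral representation \cite[Sections 1.1.9--1.1.10]{Maz} gives $|u|\lesssim\|u\|_{L^1(\Omega)}+I^\mu|\nabla^ku|$ in $\Omega$, and by continuity in $\overline\Omega$. Since $\Omega$ is bounded,
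\[
|u|\lesssim I^\mu\big(|u|+|\nabla^ku|\big)\quad\text{in }\overline\Omega.
\]
So \eqref{R} implies \eqref{sob}, by Theorem~\ref{T:red}(i).

Conversely, fix $\eta\in C_c^\infty(B(0,2))$ with $\eta\ge\chi_{B(0,1)}$. Given $b_i$ and $B_i$ as in Proposition~\ref{P:nec}, set
\[
u(x)=\sum_ib_i\rho_i^k\,\eta\Big(\frac{x-x_i}{\rho_i}\Big).
\]
Then $u\ge\sum_ib_i\rho_i^k\chi_{B_i}$. Since $\rho_i^n\le|\Omega|$, we also have $|\nabla^ju|\lesssim\sum_ib_i\chi_{2B_i}$ for $0\le j\le k$. Hence \eqref{sob} implies \eqref{ballineq}, and therefore \eqref{R}.
\end{proof}

We finish with the optimal spaces. Put $w(\sigma)=\min\{\sigma^{-1/p'},\sigma^{\gamma-1}\}$.

\begin{corollary}\label{C:opt}
In the setting of Theorem~\ref{T:red}(ii) or Theorem~\ref{T:sob}, the following hold among rearrangement-invariant spaces.
\begin{enumerate}
\item[(a)] A domain $X$ has a target if and only if $w\in\bar X'$. In that case the smallest target is the space $Y_X$ determined by $\|\phi\|_{\bar Y_X'}=\|\Psi\phi\|_{\bar X'}$.
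\item[(b)] If a target $Y$ has a domain, then its largest domain is normed by
\[
\sup\Big\{\int_0^{\mu(\rn)}f^*\,\Psi\phi:\ \|\phi\|_{\bar Y'}\le1\Big\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For each fixed $a>0$ we have $\Psi\chi_{(0,a)}\approx w$ and $\Psi\phi\ge\phi^{**}(a)\Psi\chi_{(0,a)}$. The first relation shows that \eqref{R} forces $w\in\bar X'$.

Suppose that $w\in\bar X'$. The two relations show that $\|\Psi\phi\|_{\bar X'}$ is finite on characteristic functions of sets of finite measure, and that it controls the integrals of $|\phi|$ over such sets. It is subadditive, monotone and has the Fatou property, because $\phi\mapsto\phi^{**}$ has these properties. So it is a rearrangement-invariant norm. Condition \eqref{R} says precisely that $\bar Y'\subseteq\bar Y_X'$, that is, $\bar Y_X\subseteq\bar Y$. This proves (a).

In (b), condition \eqref{R} says precisely that the displayed functional is bounded by $C\|f\|_{\bar X}$. Hence it is finite on characteristic functions of sets of finite measure if some domain exists. It is subadditive by Hardy's lemma, since $\Psi\phi$ is nonincreasing. It controls the integrals of $|f|$ over sets of finite measure, since $\Psi\phi>0$ for $\phi\ne0$. The other axioms are immediate.
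\end{proof}

For example, let both measures be finite, and let $X=L^p(\log L)^b$. With $\ell(t)=1+|\log t|$, the associate norm is equivalent to $\|\ell^{-b/p}g^*\|_{L^{p'}}$. So $w\in\bar X'$ if and only if $b>p-1$. In that case Fubini's theorem gives
\[
\|\Psi\phi\|_{\bar X'}^{p'}\approx\int_0^{\nu(\rn)}\phi^{**}(t)^{p'}\,\ell(t)^{-\frac{b-p+1}{p-1}}\,dt.
\]
Therefore the optimal rearrangement-invariant target of $L^p(\log L)^b$ is $L^p(\log L)^{b-p+1}$ when $b>p-1$, and there is no such target when $b\le p-1$.

\begin{remark}\label{R:limits}
The hypotheses in Theorems~\ref{T:max} and~\ref{T:red}(ii) cannot simply be removed. Let $d=n$, and let $\mu$ be the Lebesgue measure.

(i) Take $\nu=\mu$, $X=L^{1/\gamma}$ and $Y=L^\infty$, so that $I^\mu$ is unbounded. Since $I^\mu\chi_Q\lesssim|Q|^\gamma$, condition \eqref{max1} holds. With $\Omega_j=\{\max_Qa_Q\chi_Q>2^j\}$, we have
\[
\max_Qa_Q|Q|^\gamma\chi_Q\le\sum_{j\in\mathbb Z}2^{j+1}|\Omega_j|^\gamma\chi_{\Omega_j}.
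\]
The $L^{1/(1-\gamma)}$ norm of the right-hand side is at most $\sum_j2^{j+1}|\Omega_j|$, so \eqref{max2} holds as well. Thus the assumption on $\bar Y'$ in Theorem~\ref{T:max} is needed, and by duality so is the one on $\bar X$. We do not have a criterion that covers arbitrary measures and arbitrary spaces at the same time.

(ii) The measure $d\nu=|x|^{-\alpha p}\,dx$ satisfies \eqref{frostman}, with two-sided bounds on balls centred at the origin. By the Hardy inequality for Riesz potentials, $I^\mu\colon L^p(\mu)\to L^p(\nu)$ is bounded. Yet \eqref{R} fails for $X=Y=L^p$, because $w\notin L^{p'}$. So thickness cannot be replaced by a lower bound at a single point, in agreement with \cite{CPS}.
\end{remark}

\end{document}
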